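\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\key}{\kappa}

\begin{document}

\title[Truncated Jacobi--Trudi determinants]{A Littlewood--Richardson rule for truncated Jacobi--Trudi determinants}
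\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akin and Zelevinsky showed by homological methods that the Jacobi--Trudi expansion of a skew Schur function remains Schur positive, up to a global sign, when it is restricted to permutations with at least $k$ inversions. Stanley asked for a combinatorial interpretation of the coefficients. We answer this question, for all shapes and all $k$, by a tableau rule that extends the Littlewood--Richardson rule. The cancellation behind the rule preserves Demazure atoms. From this we deduce that the truncations of flagged Jacobi--Trudi determinants are key positive, with an explicit expansion. We also treat a larger family of immanants and give a version of the rule for every symmetrizable Kac--Moody algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The \newword{Jacobi--Trudi identity} writes a skew Schur function as an alternating sum of products of complete homogeneous symmetric functions. For partitions $\lambda,\mu$ with at most $n$ parts and $\delta=(n-1,\ldots,1,0)$, it reads
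\[ s_{\lambda/\mu}=\sum_{w\in S_n}(-1)^{\ell(w)}\,h_{w(\lambda+\delta)-\mu-\delta}, \]
where $\ell(w)$ is the number of inversions of $w$. Zelevinsky \cite{Zel87} and Akin \cite{Aki88} used the Bernstein--Gelfand--Gelfand resolution to lift this identity to a resolution of the skew Schur module, in which $w$ contributes to homological degree $\ell(w)$; see \cite{SV24} for a recent account. The character of the $k$th syzygy module is the \newword{truncation}
\[ t_{\lambda/\mu,k}=\sum_{\ell(w)\geq k}(-1)^{\ell(w)-k}\,h_{w(\lambda+\delta)-\mu-\delta}, \]
which is therefore Schur positive.

For $k=0$ the Schur coefficients are the Littlewood--Richardson numbers. For general $k$ the resolution describes them as ranks of linear maps. Stanley \cite[Exercise~7.38(b)]{EC2} posed the open problem of finding a nice combinatorial interpretation of $\langle t_{\lambda/\mu,k},s_\nu\rangle$, and we know of no earlier solution. Related positivity theorems hold for the Kazhdan--Lusztig immanants of Jacobi--Trudi matrices, by work of Haiman \cite{Hai93} and Rhoades and Skandera \cite{RS06}. Nguyen and Pylyavskyy \cite{NP25} gave a crystal rule for the subfamily of Temperley--Lieb immanants.
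\smallskip

In this paper we solve Stanley's problem. Let $T$ be a semistandard tableau with entries at most $n$. Read its rows from top to bottom, each from right to left. Starting with $\mu$, add a cell to row $j$ whenever the letter $j$ is read. If the row lengths ever fail to decrease weakly, then at the first failure some row $i+1$ has just overtaken row $i$, and we call $i$ the \newword{defect} of $T$. Theorem~\ref{thm:schur} states the following.

\begin{theorem*}
For $k\geq 1$, the coefficient $\langle t_{\lambda/\mu,k},s_\nu\rangle$ is the number of semistandard tableaux $T$ of shape $\nu$ with entries at most $n$ such that
\begin{enumerate}
\item the vector $z=\mu+\delta+\wt(T)$ is a rearrangement of $\lambda+\delta$;
\item exactly $k$ pairs $a<b$ satisfy $z_a<z_b$;
\item one of these pairs is $(i,i+1)$, where $i$ is the defect of $T$.
\end{enumerate}
\end{theorem*}

The Littlewood--Richardson rule counts the tableaux that satisfy (1) and have no defect.

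The proof is elementary, and the involution that it uses is not new. It is the crystal form of the Gessel--Viennot cancellation \cite{GV85}, which Littelmann \cite{Lit95} used to prove his character formula and Remmel and Shimozono \cite{RS98} used to prove the Littlewood--Richardson rule; see also van Leeuwen \cite{vL06}. Those arguments keep the fixed points and discard the cancelled pairs. We count the cancelled pairs, using two observations: each pair lies over an edge of the weak order, and each pair lies within a single Demazure atom.

The first observation gives more than Stanley asked for. In Theorem~\ref{thm:schur} we obtain a positive rule for every immanant whose coefficients satisfy $c(1)\geq0$ and $c(w)+c(s_iw)\geq0$. The second observation allows us to leave the symmetric setting. Reiner and Shimozono \cite{RS95} proved that flagged skew Schur polynomials are nonnegative sums of key polynomials. Not every Schur positivity statement survives flagging. Paten and Woodruff \cite{PW26} proved key positivity for Temperley--Lieb immanants of flagged Jacobi--Trudi matrices under a strictness hypothesis, and showed that it can fail otherwise. Theorem~\ref{thm:key} shows that truncations need no additional hypothesis.

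\begin{theorem*}
For every skew shape, every weakly increasing flag and every $k$, the $k$th truncation of the flagged Jacobi--Trudi determinant is a nonnegative sum of key polynomials. Each tableau in the rule above, taken for the rotated shape, contributes either zero or one explicitly determined key polynomial.
\end{theorem*}

Finally, Theorem~\ref{thm:KM} gives the corresponding rule for truncated tensor product formulas over any symmetrizable Kac--Moody algebra. It applies to Demazure crystals and Demazure atoms as well as to full crystals.

\section{Jacobi--Trudi determinants}
\label{sec:JT}

We fix notation for the symmetric truncations in \S\ref{sec:sym} and define their flagged analogs in \S\ref{sec:flag}. Throughout, $\lambda$ and $\mu$ are weakly decreasing vectors in $\Z^n$. Negative entries are allowed, since adding the same constant to all entries of both vectors changes nothing. The group $S_n$ permutes coordinates, $s_i$ exchanges coordinates $i$ and $i+1$, and $\rev$ reverses a vector.

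\subsection{Symmetric functions}
\label{sec:sym}

Tableaux are drawn in English notation. Let $\SSYT_n(\nu)$ be the set of semistandard tableaux of shape $\nu$ with entries at most $n$, and let $\SSYT_n$ be the union of these sets over all partitions $\nu$. We write $\sh(T)$ for the shape of $T$ and $\wt(T)\in\Z^n$ for its weight. For $\alpha\in\Z^n$, Young's rule \cite[\S7.12]{EC2} states that
\begin{equation}
\label{e:young}
h_\alpha=h_{\alpha_1}\cdots h_{\alpha_n}=\sum_{\substack{T\in\SSYT_n\\ \wt(T)=\alpha}}s_{\sh(T)} .
\end{equation}
Both sides vanish if $\alpha$ has a negative entry.

\begin{definition}
Set $H_w=h_{w(\lambda+\delta)-\mu-\delta}$. The \newword{$k$th truncation} is
\[ t_{\lambda/\mu,k}=\sum_{\ell(w)\geq k}(-1)^{\ell(w)-k}H_w . \]
\end{definition}

Thus $t_{\lambda/\mu,0}=s_{\lambda/\mu}$. Since $H_{w^{-1}}=h_{\lambda+\delta-w(\mu+\delta)}$ and $\ell(w^{-1})=\ell(w)$, we obtain the same truncations if we permute $\mu+\delta$ instead of $\lambda+\delta$.

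\subsection{Flags and key polynomials}
\label{sec:flag}

The \newword{Demazure operators} act on polynomials by
\[ \pi_jf=\frac{x_jf-x_{j+1}\,s_jf}{x_j-x_{j+1}} . \]
The \newword{key polynomials} $\key_a$ are indexed by weak compositions, with trailing zeros ignored. They satisfy $\key_a=x^a$ when $a$ is weakly decreasing, and
\begin{equation}
\label{e:pi}
\pi_j\key_a=\begin{cases}\key_{s_ja}&\text{if }a_j>a_{j+1},\\ \key_a&\text{otherwise.}\end{cases}
\end{equation}
See \cite{RS95} for these facts. We also need the specialization
\begin{equation}
\label{e:zero}
\key_a(0,x_1,x_2,\ldots)=\begin{cases}\key_{(a_2,a_3,\ldots)}(x_1,x_2,\ldots)&\text{if }a_1=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is immediate from Kohnert's rule \cite{Koh91}, because a cell in the first row of a diagram can never leave that row.

\begin{definition}
A \newword{flag} is a sequence $b=(b_1\leq\cdots\leq b_n)$ of positive integers. For $\gamma\in\Z^n$ set $h^b_\gamma=\prod_ih_{\gamma_i}(x_1,\ldots,x_{b_i})$, and let $H^b_w=h^b_{\lambda+\delta-w(\mu+\delta)}$. The \newword{$k$th flagged truncation} is
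\[ t^b_{\lambda/\mu,k}=\sum_{\ell(w)\geq k}(-1)^{\ell(w)-k}H^b_w . \]
\end{definition}

For $k=0$ this is $\det\big(h_{\lambda_i-\mu_j-i+j}(x_1,\ldots,x_{b_i})\big)$, the flagged skew Schur polynomial \cite{Wac85}.

\section{Crystals on tableaux}
\label{sec:crystal}

In \S\ref{sec:ops} we recall the crystal operators and record how the words along a string are related. In \S\ref{sec:dem} we isolate the one property of Demazure crystals that our cancellation requires.

\subsection{Crystal operators}
\label{sec:ops}

The \newword{reading word} of a tableau lists its rows from top to bottom, each from right to left. Fix $1\leq i<n$. Regard each $i$ in the word as a left parenthesis and each $i+1$ as a right parenthesis, and pair them as usual. The unpaired letters form a subword
\[ (i+1)^{\varepsilon_i(T)}\,i^{\varphi_i(T)} . \]
The \newword{lowering operator} $f_i$ changes the first unpaired $i$ to $i+1$. The \newword{raising operator} $e_i$ changes the last unpaired $i+1$ to $i$. When defined, these operators preserve $\SSYT_n(\nu)$ and leave the set of unpaired positions unchanged \cite{KN94}.

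Thus $\SSYT_n(\nu)$ is a disjoint union of \newword{$i$-strings} $T_0,T_1,\ldots,T_L$, where $T_a=f_i^aT_0$ has unpaired subword $(i+1)^a\,i^{L-a}$. We call $T_0$ the \newword{head} of the string and $\{T_1,\ldots,T_L\}$ its \newword{body}.

\begin{lemma}
\label{lem:prefix}
Let $T_0,\ldots,T_L$ be an $i$-string and let $p\geq1$. The reading word of $T_a$ has a prefix with $p$ more letters $i+1$ than letters $i$ if and only if $a\geq p$. The shortest such prefix is the same word for all $a\geq p$.
\end{lemma}

\begin{proof}
Follow the number of letters $i+1$ minus the number of letters $i$ along the word, starting from $0$. An occurrence of $i+1$ is unpaired exactly when it takes this quantity to a new maximum. So the value $p$ is reached if and only if there are at least $p$ unpaired letters $i+1$, and it is first reached at the $p$th of them. The words of $T_p,\ldots,T_L$ differ only at unpaired positions after the $p$th.
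\end{proof}

\subsection{Demazure crystals and atoms}
\label{sec:dem}

Each rearrangement $a\in\Z^n$ of a partition $\nu$ indexes a \newword{Demazure crystal} $\B_a\subseteq\SSYT_n(\nu)$. The set $\B_\nu$ consists of the unique tableau of shape and weight $\nu$. If $a_i>a_{i+1}$, then $\B_{s_ia}$ is the closure of $\B_a$ under $f_i$.

\begin{theorem}[\cite{Kas93}]
\label{thm:string}
The set $\B_a$ is well defined and has character $\key_a$. Its intersection with any $i$-string is empty, the head alone, or the whole string.
\end{theorem}

Assaf and Gonz\'alez \cite{AG21} call the nonempty subsets of $\SSYT_n(\nu)$ with this string property \newword{extremal}. We use a weaker condition that is also preserved by complements.

\begin{definition}
A function on $\SSYT_n$ is \newword{uniform} if it is constant on the body of every $i$-string, for every $i$. A subset is \newword{uniform} if its indicator function is.
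\end{definition}

The \newword{Demazure atom} $\A_a$ is obtained from $\B_a$ by removing all Demazure crystals properly contained in it. By Lascoux and Sch\"utzenberger \cite{LS90}, the atoms partition $\SSYT_n$. We write $a(T)$ for the index of the atom containing $T$; it is the weight of the right key of $T$.

\begin{proposition}
\label{prop:uniform}
The functions $\sh(T)$ and $a(T)$ are uniform.
\end{proposition}

\begin{proof}
The shape is constant on strings. Demazure crystals are uniform by Theorem~\ref{thm:string}, and uniform subsets are closed under unions and differences. Hence every atom is uniform.
\end{proof}

\section{A matching along the weak order}
\label{sec:match}

In \S\ref{sec:defect} we define the tableaux that appear in our formulas. In \S\ref{sec:inv} we describe the involution of \cite{Lit95,RS98} and determine the subsets that it preserves. In \S\ref{sec:cancel} we prove the identity from which the formulas follow.

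\subsection{Defects}
\label{sec:defect}

For $T\in\SSYT_n$, set $z(T)=\mu+\delta+\wt(T)$.

\begin{definition}
\label{def:defect}
Suppose that the reading word of $T$ has a prefix $u$ for which $\mu+\wt(u)$ is not weakly decreasing. The shortest such prefix is the \newword{critical prefix} of $T$. Its last letter is $i+1$ for some $i\geq1$, and the \newword{defect} of $T$ is $d(T)=i$. If there is no such prefix, set $d(T)=0$.
\end{definition}

The entries of $\lambda+\delta$ are distinct, so at most one permutation $w$ satisfies $z(T)=w(\lambda+\delta)$. When it exists, we say that $T$ is \newword{admissible} and denote the permutation by $w_T$. Then $\ell(w_T)$ is the number of pairs $a<b$ with $z(T)_a<z(T)_b$. If $T$ is admissible and $d(T)=0$, then $z(T)$ is decreasing, so $w_T=1$.

\begin{definition}
\label{def:LR}
Let $\LR_0(\lambda/\mu)$ be the set of admissible tableaux with $d(T)=0$. For $k\geq1$, let $\LR_k(\lambda/\mu)$ be the set of admissible tableaux such that
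\[ \ell(w_T)=k\qquad\text{and}\qquad z(T)_{d(T)}<z(T)_{d(T)+1} . \]
We call these the \newword{Littlewood--Richardson tableaux of order $k$}.
\end{definition}

\begin{example}
Take $\lambda=(2,2,2)$ and $\mu=(0,0,0)$, so that $\lambda+\delta=(4,3,2)$. We separate the rows of a tableau by slashes. The reading words of $1233/33$ and $2223/33$ both begin with $3$, so both tableaux have defect $2$. Their vectors $z$ are $(3,2,4)$ and $(2,4,3)$, each with two increasing pairs. Only the first has $z_2<z_3$, so only the first lies in $\LR_2(\lambda/\mu)$.
\end{example}

\begin{remark}
Let $m_{r,j}$ be the number of entries $j$ in row $r$ of $T$. Then $d(T)=0$ if and only if the Littlewood--Richardson inequalities
\[ \mu_{i+1}+\sum_{q\leq r}m_{q,i+1}\ \leq\ \mu_i+\sum_{q<r}m_{q,i} \]
hold for all $r$ and $i$. List these inequalities by increasing $r$ and then by decreasing $i$. The defect is the index $i$ of the first one that fails. Hence the tableaux of a given shape in $\LR_k(\lambda/\mu)$ are the lattice points of an explicit disjoint union of polytopes.
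\end{remark}

\subsection{The involution}
\label{sec:inv}

Suppose that $d(T)=i\geq1$, and set $p=\mu_i-\mu_{i+1}+1$. The critical prefix of $T$ is then its shortest prefix with $p$ more letters $i+1$ than letters $i$. If $T=T_a$ in its $i$-string $T_0,\ldots,T_L$, then $a\geq p$ by Lemma~\ref{lem:prefix}. We define
\begin{equation}
\label{e:iota}
\iota_\mu(T_a)=T_{p+L-a} .
\end{equation}
In other words, we reflect the segment $T_p,\ldots,T_L$ about its midpoint.

\begin{lemma}
\label{lem:iota}
The map $\iota_\mu$ is an involution on the tableaux with nonzero defect. If $d(T)=i$, then
\begin{enumerate}
\item $d(\iota_\mu T)=i$;
\item $z(\iota_\mu T)=s_i\,z(T)$;
\item $T$ and $\iota_\mu T$ lie in the body of the same $i$-string.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a'=p+L-a$. Both $a$ and $a'$ lie between $p$ and $L$, and $p\geq1$. This gives (3).

By Lemma~\ref{lem:prefix}, the word of $T_{a'}$ begins with the critical prefix of $T_a$. Whether a prefix is critical depends only on that prefix, so it is also the critical prefix of $T_{a'}$. This gives (1). It also shows that a second application of $\iota_\mu$ uses the same $i$ and $p$, and hence returns $T_a$.

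Paired letters contribute equally to the $i$th and $(i+1)$st entries of the weight. Therefore
\[ z(T_a)_i-z(T_a)_{i+1}=p+(L-a)-a=a'-a , \]
and this difference changes sign when $a$ is replaced by $a'$. The sum of these two entries is constant along the string, as is each of the other entries. This gives (2).
\end{proof}

Uniformity is exactly the condition needed to restrict these involutions to a subset.

\begin{proposition}
A subset $X\subseteq\SSYT_n(\nu)$ is preserved by $\iota_\mu$ for every $\mu$ if and only if it is uniform.
\end{proposition}

\begin{proof}
A uniform subset is preserved by Lemma~\ref{lem:iota}(3). For the converse, fix an $i$-string $T_0,\ldots,T_L$. For $p=1,2$, choose $\mu^{(p)}$ with $\mu^{(p)}_i-\mu^{(p)}_{i+1}=p-1$ and with all other consecutive differences at least $|\nu|$. Relative to $\mu^{(p)}$, each $T_a$ with $a\geq p$ has defect $i$. By \eqref{e:iota}, for $2\leq a\leq L$ we have
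\[ \iota_{\mu^{(1)}}\iota_{\mu^{(2)}}(T_a)=\iota_{\mu^{(1)}}(T_{L+2-a})=T_{a-1} . \]
So $T_a\in X$ if and only if $T_{a-1}\in X$.
\end{proof}

\subsection{Counting the cancelled pairs}
\label{sec:cancel}

By Lemma~\ref{lem:iota}(2), the permutations attached to a cancelled pair are joined by an edge of the left weak order. We record each pair by its member over the upper end of that edge.

\begin{theorem}
\label{thm:master}
Let $F$ be a uniform function on $\SSYT_n$ with values in a real vector space, and let $c:S_n\to\mathbb{R}$ be any function. Then
\begin{equation}
\label{e:master}
\sum_{T\ \mathrm{admissible}}c(w_T)F(T)
=c(1)\sum_{T\in\LR_0(\lambda/\mu)}F(T)
+\sum_{j\geq1}\ \sum_{T\in\LR_j(\lambda/\mu)}\big(c(w_T)+c(s_{d(T)}w_T)\big)F(T).
\end{equation}
In particular, for every $k\geq0$,
\begin{equation}
\label{e:tail}
\sum_{\substack{T\ \mathrm{admissible}\\ \ell(w_T)\geq k}}(-1)^{\ell(w_T)-k}F(T)=\sum_{T\in\LR_k(\lambda/\mu)}F(T).
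\end{equation}
\end{theorem}

\begin{proof}
There are finitely many admissible tableaux. Those with $d(T)=0$ have $w_T=1$ and give the first term on the right of \eqref{e:master}.

Let $T$ be admissible with $d(T)=i\geq1$, and let $T'=\iota_\mu T$. By Lemma~\ref{lem:iota}, the tableau $T'$ is admissible and satisfies
\[ d(T')=i,\qquad w_{T'}=s_iw_T,\qquad F(T')=F(T). \]
In particular $T'\neq T$. The vectors $z(T)$ and $z(T')$ differ by an exchange of their distinct entries in positions $i$ and $i+1$. So exactly one of $T,T'$ lies in $\bigcup_{j\geq1}\LR_j(\lambda/\mu)$. The pair contributes $(c(w_T)+c(s_iw_T))F(T)$ to the left side, which proves \eqref{e:master}.

For \eqref{e:tail}, take $c(w)=(-1)^{\ell(w)-k}$ when $\ell(w)\geq k$, and $c(w)=0$ otherwise. If $T\in\LR_j(\lambda/\mu)$ with $j\geq1$, then $w_T$ has length $j$ and $s_{d(T)}w_T$ has length $j-1$. The coefficient of $F(T)$ in \eqref{e:master} is therefore $1$ if $j=k$ and $0$ otherwise. Likewise, $c(1)$ is $1$ if $k=0$ and $0$ otherwise.
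\end{proof}

\section{Combinatorial formulas}
\label{sec:formulas}

We apply Theorem~\ref{thm:master} to a function of the shape in \S\ref{sec:schur}, and to a function of the Demazure atom in \S\ref{sec:key}. In \S\ref{sec:KM} we replace tableaux by paths to reach other types.

\subsection{Schur expansions}
\label{sec:schur}

Call a function $c:S_n\to\mathbb{R}$ \newword{edge positive} if $c(1)\geq0$ and $c(w)+c(s_iw)\geq0$ for all $w$ and $i$.

\begin{theorem}
\label{thm:schur}
For every $k\geq0$,
\[ t_{\lambda/\mu,k}=\sum_{T\in\LR_k(\lambda/\mu)}s_{\sh(T)} . \]
More generally, $\sum_wc(w)H_w$ equals the right side of \eqref{e:master} with $F(T)=s_{\sh(T)}$. This is a nonnegative Schur expansion whenever $c$ is edge positive.
\end{theorem}

\begin{proof}
By \eqref{e:young}, $H_w$ is the sum of $s_{\sh(T)}$ over the admissible tableaux with $w_T=w$. The function $T\mapsto s_{\sh(T)}$ is uniform, so Theorem~\ref{thm:master} applies.
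\end{proof}

The first formula is the solution to Stanley's problem stated in the introduction. The general case allows us to center the truncation at any permutation, and it also gives inequalities of Hall type for the weak order.

\begin{corollary}
\label{cor:ineq}
The following symmetric functions are Schur positive.
\begin{enumerate}
\item The sum $\sum_{\ell(wu^{-1})\geq k}(-1)^{\ell(wu^{-1})-k}H_w$, for any $u\in S_n$ and $k\geq0$ such that $k>\ell(u)$ or $k\equiv\ell(u)\pmod 2$.
\item The difference $\sum_{w\in N(U)}H_w-\sum_{w\in U}H_w$, for any $U\subseteq S_n\setminus\{1\}$, where $N(U)=\{s_iw: w\in U,\ 1\leq i<n\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the lengths of $wu^{-1}$ and $s_iwu^{-1}$ differ by one, so $c(w)+c(s_iw)$ is $0$ or $1$. The condition on $k$ ensures that $c(1)\geq0$.

In (2), we have $c=\mathbf{1}_{N(U)}-\mathbf{1}_U$, so $c(1)\geq0$. For $w'=s_iw$, we have both $\mathbf{1}_{N(U)}(w')\geq\mathbf{1}_U(w)$ and $\mathbf{1}_{N(U)}(w)\geq\mathbf{1}_U(w')$. Adding these gives $c(w)+c(w')\geq0$.
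\end{proof}

\subsection{Key expansions}
\label{sec:key}

In the flagged setting, Young's rule is replaced by Lascoux's nonsymmetric Cauchy identity. A bijective treatment is given in \cite{AE15}.

\begin{theorem}[\cite{Las03}]
\label{thm:lascoux}
We have
\[ \prod_{i+j\leq n+1}\frac{1}{1-y_ix_j}=\sum_{T\in\SSYT_n}y^{\wt(T)}\,\key_{\rev\,a(T)}(x_1,\ldots,x_n). \]
\end{theorem}

This identity treats the flag $(1,2,\ldots,n)$. Following Lascoux, we reach other flags by Demazure operators. Their effect on indices is a sorting procedure.

\begin{definition}
\label{def:K}
Given a flag $b$ and $T\in\SSYT_n$, start with the sequence $\rev\,a(T)$ followed by zeros. For $i=n,n-1,\ldots,1$, and within this for $j=i,i+1,\ldots,n+b_i-1$, exchange the entries in positions $j$ and $j+1$ if the former is larger. If the result has the form $(0^n,\beta)$, set $K_b(T)=\key_\beta$. Otherwise set $K_b(T)=0$.
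\end{definition}

\begin{lemma}
\label{lem:flag}
The function $K_b$ is uniform, and for every $\gamma\in\Z^n$,
\[ h^b_\gamma=\sum_{\wt(T)=\rev\,\gamma}K_b(T). \]
\end{lemma}

\begin{proof}
Since $K_b(T)$ depends only on $a(T)$, it is uniform by Proposition~\ref{prop:uniform}. Taking the coefficient of $y^{\rev\,\gamma}$ in Theorem~\ref{thm:lascoux} gives
\[ \prod_{i=1}^nh_{\gamma_i}(x_1,\ldots,x_i)=\sum_{\wt(T)=\rev\,\gamma}\key_{\rev\,a(T)} . \]
Apply the operators $\pi_j$ to both sides, in the order in which the indices $j$ occur in Definition~\ref{def:K}. By \eqref{e:pi}, this carries out the sorting procedure on each index on the right.

On the left we use two facts. First,
\[ \pi_jh_m(x_1,\ldots,x_j)=h_m(x_1,\ldots,x_{j+1}). \]
Second, $\pi_j$ commutes with multiplication by polynomials symmetric in $x_j$ and $x_{j+1}$. Just before step $(i,j)$, the $i$th factor is in the variables $x_1,\ldots,x_j$. A factor with index $i'<i$ is in the first $i'<j$ variables. A factor with index $i'>i$ is in the first $n+b_{i'}\geq j+1$ variables. So all factors but the $i$th are symmetric in $x_j$ and $x_{j+1}$, and the step adjoins $x_{j+1}$ to the $i$th factor.

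At the end, the left side is $\prod_ih_{\gamma_i}(x_1,\ldots,x_{n+b_i})$. Set the first $n$ variables to zero and renumber the others. The left side becomes $h^b_\gamma$, and by \eqref{e:zero} the term indexed by $T$ becomes $K_b(T)$.
\end{proof}

Set $\lambda^*=-\rev\,\mu$ and $\mu^*=-\rev\,\lambda$. Then $\lambda^*/\mu^*$ is the shape $\lambda/\mu$ rotated by a half turn.

\begin{theorem}
\label{thm:key}
For every flag $b$ and every $k\geq0$,
\[ t^b_{\lambda/\mu,k}=\sum_{T\in\LR_k(\lambda^*/\mu^*)}K_b(T). \]
More generally, $\sum_wc(w)H^b_w$ is key positive for every edge positive $c$. In particular, Corollary~\ref{cor:ineq} holds with $H^b_w$ in place of $H_w$ and key positivity in place of Schur positivity.
\end{theorem}

\begin{proof}
Let $w^*=w_0ww_0$, where $w_0$ is the longest permutation. Since $\rev\,\delta=(n-1,\ldots,n-1)-\delta$, we have
\[ \rev\big(\lambda+\delta-w(\mu+\delta)\big)=w^*(\lambda^*+\delta)-\mu^*-\delta . \]
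By Lemma~\ref{lem:flag}, $H^b_w$ is therefore the sum of $K_b(T)$ over the tableaux that are admissible for $\lambda^*/\mu^*$ and have $w_T=w^*$. The automorphism $w\mapsto w^*$ sends $s_i$ to $s_{n-i}$, so it preserves both length and edge positivity. Now apply Theorem~\ref{thm:master} to $\lambda^*/\mu^*$ with $F=K_b$.
\end{proof}

The case $k=0$ recovers the key positivity theorem of Reiner and Shimozono \cite{RS95}.

\begin{example}
For $\lambda=(2,2,2)$ and $\mu=(0,0,0)$, the set $\LR_2(\lambda/\mu)$ consists of
\[ 123333,\quad 12333/3,\quad 13333/2,\quad 1233/33,\quad 1333/2/3,\quad 222/333 . \]
Accordingly,
\[ t_{\lambda/\mu,2}=h_{411}+h_{33}-h_{42}=s_6+2s_{51}+s_{42}+s_{411}+s_{33} . \]
This shape is its own rotation. For $b=(1,2,3)$ we have $K_b(T)=\key_{\rev\,a(T)}$, and the same six tableaux give
\[ t^b_{\lambda/\mu,2}=\key_{600}+\key_{510}+\key_{501}+\key_{420}+\key_{411}+\key_{330} . \]
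\end{example}

\subsection{Other types}
\label{sec:KM}

Let $\mathfrak{g}$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_1,\ldots,\alpha_r$ and Weyl group $W$. Choose $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. In this subsection $\lambda,\mu,\nu$ are dominant integral weights.

Littelmann \cite{Lit95} realizes the crystal $\B(\nu)$ as a set of piecewise linear paths $\eta$, defined on $[0,1]$, with $\eta(0)=0$ and $\eta(1)=\wt(\eta)$. We need the following properties of this model.
\begin{enumerate}
\item[(P1)] There are finitely many paths of each weight.
\item[(P2)] In an $i$-string $\eta_0,\ldots,\eta_L$, we have $\wt(\eta_a)=\wt(\eta_0)-a\alpha_i$. The function $\langle\eta_a(t),\alpha_i^\vee\rangle$ has minimum $-a$ and final value $L-2a$.
\item[(P3)] For $a\geq1$, the paths $\eta_a$ and $\eta_{a-1}$ agree up to the first time at which $\langle\eta_a(t),\alpha_i^\vee\rangle=1-a$.
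\end{enumerate}

Set $z(\eta)=\mu+\rho+\wt(\eta)$. Consider the first time $t$, if there is one, at which $\langle\mu+\rho+\eta(t),\alpha_i^\vee\rangle=0$ for some $i$. The \newword{defect} $d(\eta)$ is the least such $i$ at that time. If there is no such time, set $d(\eta)=0$.

Uniform subsets of $\B(\nu)$ are defined as before. Kashiwara's string property holds in this generality \cite{Kas93}, so they include all Demazure crystals and atoms.

\begin{theorem}
\label{thm:KM}
Let $X\subseteq\B(\nu)$ be uniform. Let $m_w$ be the number of $\eta\in X$ with $z(\eta)=w(\lambda+\rho)$, and let $D_0$ be the number of $\eta\in X$ with $z(\eta)=\lambda+\rho$ and $d(\eta)=0$. For $k\geq1$, the integer
\[ (-1)^k\Big(D_0-\sum_{\ell(w)<k}(-1)^{\ell(w)}m_w\Big) \]
is the number $D_k$ of $\eta\in X$ such that $z(\eta)=w(\lambda+\rho)$ for some $w$ of length $k$ and $\langle z(\eta),\alpha_{d(\eta)}^\vee\rangle<0$.
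\end{theorem}

\begin{proof}
Suppose that $d(\eta)=i\geq1$. Put $p=\langle\mu+\rho,\alpha_i^\vee\rangle\geq1$, and write $\eta=\eta_a$ in its $i$-string. By (P2), we have $a\geq p$. By (P3), the paths $\eta_p,\ldots,\eta_L$ agree until their pairing with $\alpha_i^\vee$ first reaches $-p$. This is the time that defines $d(\eta)$, so all of these paths have defect $i$.

Hence $\eta_a\mapsto\eta_{p+L-a}$ defines an involution on the paths with nonzero defect. It preserves the defect, and it preserves $X$ because $X$ is uniform. By (P2), it changes $z$ by
\[ -(p+L-2a)\alpha_i=-\langle z(\eta),\alpha_i^\vee\rangle\,\alpha_i , \]
that is, it replaces $z$ by $s_iz$.

The weight $\lambda+\rho$ is regular and dominant. So $w(\lambda+\rho)$ determines $w$, and its pairing with $\alpha_i^\vee$ is negative exactly when $\ell(s_iw)=\ell(w)-1$. A path with $z=w(\lambda+\rho)$ and defect $0$ has $w=1$. It follows that, among the paths of $X$ lying over elements of length $j$, those not counted by $D_j$ are matched with the paths counted by $D_{j+1}$. Thus
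\[ \sum_{\ell(w)=j}m_w=D_j+D_{j+1}\qquad(j\geq0). \]
These numbers are finite by (P1), and the alternating sum over $j<k$ telescopes to the stated formula.
\end{proof}

When $X=\B(\nu)$, the numbers $m_w$ are weight multiplicities of $V(\nu)$, and $D_0$ is the multiplicity of $V(\lambda)$ in $V(\mu)\otimes V(\nu)$ \cite{Lit95}. In finite type the Brauer--Klimyk formula reads $D_0=\sum_w(-1)^{\ell(w)}m_w$. Theorem~\ref{thm:KM} counts the error made by stopping this sum at any given length.

\subsection{Concluding remarks}

Theorem~\ref{thm:schur} determines the multiplicities in the syzygy modules of the Akin--Zelevinsky resolution, but it does not construct vectors in them. The differential of that resolution involves all covers in Bruhat order, while our matching involves only covers in weak order. It would be interesting to find bases in which the matching gives the leading terms of the differential. The tableaux in $\LR_k(\lambda/\mu)$ would then index explicit highest weight vectors in the $k$th syzygy module.

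\appendix

\section{A complete example of the matching}

Let $\lambda=(2,2,2)$ and $\mu=(0,0,0)$. The Jacobi--Trudi expansion, grouped by length, is
\[ s_{222}=h_{222}-2h_{321}+(h_{411}+h_{33})-h_{42} . \]
There are ten admissible tableaux of shape $(4,2)$, and none has defect $0$. The involution $\iota_\mu$ divides them into the five pairs below. In each row, $T$ is the member that lies in $\LR_k(\lambda/\mu)$.
\[
\begin{array}{c|c|cc|cc}
k & d(T) & T & z(T) & \iota_\mu T & z(\iota_\mu T)\\ \hline
1 & 1 & 1222/33 & (3,4,2) & 1122/33 & (4,3,2)\\
1 & 2 & 1133/23 & (4,2,3) & 1133/22 & (4,3,2)\\
1 & 2 & 1123/33 & (4,2,3) & 1123/23 & (4,3,2)\\
2 & 2 & 1233/33 & (3,2,4) & 1223/23 & (3,4,2)\\
3 & 2 & 2233/33 & (2,3,4) & 2223/33 & (2,4,3)
\end{array}
\]
By Theorem~\ref{thm:schur}, the coefficients of $s_{42}$ in $t_{\lambda/\mu,k}$ for $k=0,1,2,3$ are $0,3,1,1$. As a check, $s_{42}$ occurs in $h_{222}$, $2h_{321}$, $h_{411}+h_{33}$ and $h_{42}$ with multiplicities $3,4,2,1$. The alternating tails of this sequence are $0,3,1,1$.

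\end{document}
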